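\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{named}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{A refutation of the V Label Cover Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm which labels any satisfiable instance of $k$-uniform V~Label Cover so that in every hyperedge, $k-1$ of the $k$ labels lie on a common branch. Unless $\PP=\NP$, the V~Label Cover Conjecture of Brakensiek and Guruswami is therefore false for every $k\geq 3$.
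\end{abstract}

\section{Introduction}

A satisfiable Unique Label Cover instance can be solved by guessing one label in each connected component and propagating it. For this reason, the study of \emph{satisfiable} constraint satisfaction problems (CSPs) has relied on conjectures about constraints which are slightly ambiguous. There must be enough ambiguity to stop propagation, yet little enough that a Long Code test can tolerate it. Khot's $d$-to-$1$ Conjectures~\cite{Kho02} were the first proposals of this kind. They were followed by the ``fish-shaped'' conjecture of Dinur, Mossel, and Regev~\cite{DMR09} and the Rich $2$-to-$1$ Conjecture of Braverman, Khot, and Minzer~\cite{BKM21}.

All of these concern constraints on two vertices. When a test queries $k$ vertices of a $2$-to-$1$ instance, each of them resolves its ambiguity separately, and the test has to accept all $2^k$ outcomes. Brakensiek and Guruswami~\cite{BG21} introduced \emph{V Label Cover} as a starting point suited to tests with many queries. Here a constraint involves $k$ vertices, and its satisfying assignments, called \emph{branches}, come in pairs. The two branches of a pair meet at one vertex and differ at all the others, forming a~``V''. A labeling \emph{strongly} satisfies the constraint if all $k$ labels lie on a common branch, and \emph{weakly} satisfies it if some two of them do. (Full definitions are in Section~\ref{sec:prelims}.)

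\begin{conjecture}[\cite{BG21}]\label{conj:v}
For all $k\geq 2$ and $\eps>0$ there is an $L$ such that the following cases are $\NP$-hard to distinguish, given a $k$-uniform V Label Cover instance with vertex set $U$ and $(2k-1)L$ labels.
\begin{itemize}
\item Yes: some labeling strongly satisfies every hyperedge.
\item No: for every $U'\subseteq U$ with $|U'|\geq\eps|U|$, every labeling weakly satisfies less than an $\eps$ fraction of the hyperedges inside $U'$.
\end{itemize}
\end{conjecture}

We call this the \emph{induced} form of the conjecture. The weaker \emph{plain} form asks for the No condition only when $U'=U$.

Three applications are given in~\cite{BG21}. The conjecture implies that satisfiable Boolean $k$-CSPs are hard to approximate within $O(k^2/2^k)$. It implies that it is hard to find an independent set of constant density in a $(k-1)$-rainbow colorable $k$-uniform hypergraph. It implies the same for $k$-uniform hypergraphs which are strongly colorable with about $k+\sqrt{k}$ colors.

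Several related conjectures were resolved this year. Fei, Minzer, and Wang~\cite{FMW26} proved the $4$-to-$1$ Conjecture with perfect completeness, and preprints of OpenAI give proofs of the $2$-to-$1$ Conjecture~\cite{Ope26a} and the Unique Games Conjecture~\cite{Ope26b}. These theorems do not decide Conjecture~\ref{conj:v}, since they give no way to make several vertices resolve their ambiguity together. As far as we know, the conjecture has remained open. The closest algorithmic result is due to Brakensiek and Guruswami themselves, who showed that satisfiable instances of an ``almost unique'' version of Label Cover have a constant-factor approximation~\cite{BG21}.

\subsection{Our results}

Our main result is that the conjecture fails as badly as it could.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given a satisfiable $k$-uniform V Label Cover instance, finds a labeling in which every hyperedge has at least $k-1$ labels on a common branch.
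\end{theorem}

\noindent The running time is polynomial even when $k$ and $L$ are part of the input. If $k\geq3$, the labeling weakly satisfies \emph{every} hyperedge. We can therefore distinguish the Yes and No cases by running the algorithm and checking its output.

\begin{corollary}\label{cor:false}
Unless $\PP=\NP$, both forms of Conjecture~\ref{conj:v} are false for every $k\geq3$ and every $0<\eps<1$.
\end{corollary}

\noindent This does not refute the three hardness statements derived in~\cite{BG21}, but for $k\geq 3$ they need a different starting point.

The algorithm has a parallel in a way of looking at tests used by Austrin, O'Donnell, and Wright~\cite{AOW12}, who built on~\cite{OW12}. They study a test with a ``function in the middle''. They resample an outer query conditioned on the middle one and then eliminate the middle function. This exposes a hidden predicate on the remaining queries, and the hidden predicate governs the difficulty of the test. A~V has the same structure: the vertex where the branches meet is in the middle, and the two branches are two ways of extending its label. If we eliminate that vertex, each of the other $k-1$ vertices is left holding one bit, and the hidden predicate says that these bits are equal. In~\cite{AOW12} the hidden predicate is a hard one. Here it is a unique constraint, which is easy under perfect completeness.

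The difficulty is that different V's of one hyperedge have different vertices in the middle, and we do not know which V the satisfying labeling uses. Thus there is no vertex which we can simply eliminate. Instead we put all the labels in the instance into one order, in which the middle of a V never precedes its arms, and we let each vertex take its earliest label.

We also show that $k-1$ cannot be improved to $k$. The two hardness results below are short deductions from the $2$-to-$1$ theorem of~\cite{Ope26a}, stated here as Theorem~\ref{thm:twotoone}. Our algorithms do not depend on it.

\begin{theorem}\label{thm:strong}
For all $k\geq2$ and $\eps>0$ there is an $L$ such that it is $\NP$-hard to distinguish satisfiable $k$-uniform V Label Cover instances with $(2k-1)L$ labels from those in which every labeling strongly satisfies less than an $\eps$ fraction of the hyperedges.
\end{theorem}

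\noindent Weak and strong satisfaction coincide when $k=2$. So, assuming $\PP\neq\NP$, the plain form of the conjecture holds if and only if $k=2$.

Finally, one might hope to save the conjecture by replacing the V with some other small shape. Let \emph{$r$-branch Label Cover} be the problem in which the V's are replaced by arbitrary shapes having at most $r$ branches. We show that no fixed $r$ works for all $k$.

\begin{theorem}\label{thm:few}
If $k>2^{r-1}$, then given a satisfiable $k$-uniform $r$-branch Label Cover instance, one can weakly satisfy at least a $4^{-r}$ fraction of the hyperedges in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:many}
If $k\geq 2$ and $r\geq4k^2$, then the induced form of Conjecture~\ref{conj:v} holds with $r$-branch Label Cover in place of V Label Cover, for a label set size depending on $k$ and $\eps$.
\end{theorem}

\noindent The only case of Conjecture~\ref{conj:v} which we do not decide is the induced form for $k=2$. We also do not decide the conjectures of~\cite{DMR09} and~\cite{BKM21}.

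\subsection{Organization}

Section~\ref{sec:prelims} defines the problems. Section~\ref{sec:alg} contains the algorithms, and proves Theorems~\ref{thm:main} and~\ref{thm:few}. The hardness results, Theorems~\ref{thm:strong} and~\ref{thm:many}, are proved in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. For a tuple $\beta\in\Sigma^k$, we call $\beta_i$ the entry of $\beta$ in \emph{position} $i$.

\subsection{Definitions of problems}

An instance consists of a vertex set $U$, a label set $\Sigma$, and a nonempty list of hyperedges. A hyperedge is a tuple $e=(u_1,\dots,u_k)\in U^k$ together with an explicitly listed set $R_e\subseteq\Sigma^k$ of \emph{branches}. We allow a vertex to occur more than once in a hyperedge. We also allow positive rational weights on the hyperedges, in which case fractions of hyperedges are measured by weight.

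A labeling $\sigma:U\to\Sigma$ \emph{strongly satisfies} $e$ if $(\sigma(u_1),\dots,\sigma(u_k))\in R_e$. It \emph{weakly satisfies} $e$ if this tuple agrees with some branch in at least two positions. The instance is \emph{satisfiable} if some labeling strongly satisfies every hyperedge.

\paragraph{$r$-branch Label Cover:} Each $R_e$ is partitioned into \emph{blocks} of at most $r$ branches, and branches from different blocks differ in every position.

\paragraph{V Label Cover:} This is the following special case of $2$-branch Label Cover. The label set has size $(2k-1)L$, and each $R_e$ has $kL$ blocks. Each block consists of two branches which agree in exactly one position, called its \emph{junction}. Each position is the junction of exactly $L$ blocks. It follows that in each position, every label belongs to exactly one block. For example, if $k=3$ and $L=1$, then up to renaming labels the blocks are
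\[
\{(1,1,1),\,(1,2,2)\},\qquad \{(2,3,3),\,(3,3,4)\},\qquad \{(4,4,5),\,(5,5,5)\}.
\]

In~\cite{BG21} a constraint is written using two maps for each position $i$. The map $\pi_i:\Sigma\to[kL]$ gives the block of a label. The map $\psi_i:\Sigma\to\{0,1,\bot\}$ says which of the two branches contains the label, with $\bot$ marking the junction. One could relax weak satisfaction by asking only for two labels in a common block. This would only strengthen the conjecture, so Corollary~\ref{cor:false} covers that reading too.

\paragraph{$2$-to-$1$ Label Cover:} An instance is a bipartite multigraph with sides $A$ and $B$. Each edge $f$ carries a map $\pi_f:[2n]\to[n]$ under which every element has two preimages. The vertices of $A$ get labels in $[2n]$ and those of $B$ get labels in $[n]$. A labeling $\tau$ satisfies $f=(x,y)$ if $\pi_f(\tau(x))=\tau(y)$. The \emph{optimum} is the largest fraction of edges satisfied by a labeling.

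\begin{theorem}[\cite{Ope26a}]\label{thm:twotoone}
For every $\delta>0$ there is an $n$ such that it is $\NP$-hard to distinguish $2$-to-$1$ Label Cover instances with optimum $1$ from those with optimum at most $\delta$.
\end{theorem}

\subsection{Supports and implications}

Our algorithms maintain a set $D_u\subseteq\Sigma$ of \emph{live} labels for each vertex $u$. A branch $\beta$ of $e=(u_1,\dots,u_k)$ is live if $\beta_i\in D_{u_i}$ for every $i$. The \emph{support} of $a\in D_{u_i}$ in position $i$ of $e$ is
\[
\supp_e(i,a)=\{\beta\in R_e:\beta\text{ is live and }\beta_i=a\}.
\]
A support is always contained in a single block.

The \emph{implication graph} has a node $(u,a)$ for each $u\in U$ and $a\in D_u$. For each hyperedge $e=(u_1,\dots,u_k)$ and all $i,j\in[k]$, it has an arc
\begin{equation}\label{eq:arc}
(u_i,a)\longrightarrow(u_j,b)\qquad\text{whenever}\qquad\emptyset\neq\supp_e(i,a)\subseteq\supp_e(j,b).
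\end{equation}
We call the strongly connected components of this graph \emph{classes}. In particular, two nodes with the same nonempty support in some hyperedge belong to the same class.

\section{The algorithms}\label{sec:alg}

In this section we prove our main result, and then extend the method to other shapes.

\begin{named}{Theorem~\ref{thm:main} (restated)}
Given a satisfiable $k$-uniform V Label Cover instance, one can find in deterministic polynomial time a labeling which, on every hyperedge, agrees with some branch in at least $k-1$ positions.
\end{named}

\subsection{Pruning}

We begin by discarding labels which are evidently useless. The following procedure applies to any $r$-branch instance. It is a weak form of singleton arc consistency~\cite{DB97}.

\begin{center}\framebox{Pruning}\end{center}
Start with $D_u=\Sigma$ for all $u$. Apply the following rules until neither is applicable, recomputing the supports and the implication graph after each deletion.
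\begin{enumerate}
\item If $a\in D_{u_i}$ and $\supp_e(i,a)=\emptyset$ for some hyperedge $e=(u_1,\dots,u_k)$, delete $a$ from $D_{u_i}$.
\item If there is a directed path from $(u,a)$ to $(u,b)$ for some $b\neq a$, delete $a$ from $D_u$.
\end{enumerate}
There are at most $|U||\Sigma|$ deletions, so this takes polynomial time.

\begin{lemma}\label{lem:prune}
If the instance is satisfiable, then after Pruning:
\begin{enumerate}
\item[(a)] every $D_u$ is nonempty;
\item[(b)] for every hyperedge $e=(u_1,\dots,u_k)$, position $i$, and $a\in D_{u_i}$, some live branch $\beta$ of $e$ has $\beta_i=a$;
\item[(c)] each class contains at most one label of each vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (b) and (c) hold because Rules 1 and 2, respectively, no longer apply. For (a), let $\sigma^*$ strongly satisfy every hyperedge, and call the nodes $(u,\sigma^*(u))$ \emph{true}. We show that no true node is ever deleted.

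Suppose all true nodes are currently live. For any hyperedge $e$, the tuple $\beta^*=(\sigma^*(u_1),\dots,\sigma^*(u_k))$ is then a live branch. It belongs to $\supp_e(i,\sigma^*(u_i))$ for every $i$, so Rule~1 cannot delete a true node. Next, suppose $e$ gives an arc from $(u_i,\sigma^*(u_i))$ to $(u_j,b)$. By~\eqref{eq:arc} we have $\beta^*\in\supp_e(j,b)$, which means that $b=\sigma^*(u_j)$. Hence a path which starts at a true node visits only true nodes. Each vertex has just one true node, so Rule~2 cannot delete a true node either.
\end{proof}

From now on, live labels, supports, and classes are those remaining after Pruning. Any linear order $\prec$ on the classes defines a labeling $\sigma_\prec$: give each vertex the live label whose class is earliest. This is well defined by parts (a) and (c) of the lemma.

For a hyperedge $e=(u_1,\dots,u_k)$ and a nonempty set of positions $I$, let $\calC_e(I)$ be the set of classes containing a node $(u_i,a)$ with $i\in I$.

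\begin{lemma}\label{lem:first}
Let $C$ be the earliest class in $\calC_e(I)$. If $i\in I$ and $(u_i,a)\in C$, then $\sigma_\prec(u_i)=a$.
\end{lemma}

\begin{proof}
Every other live label of $u_i$ lies in a class of $\calC_e(I)$. By Lemma~\ref{lem:prune}(c) that class is not $C$, so it comes later than $C$.
\end{proof}

\subsection{Eliminating the junction}

It remains to choose the order. As in the $2$-Sat algorithm of Aspvall, Plass, and Tarjan~\cite{APT79}, we sort the classes topologically.

\begin{center}\framebox{V Label Cover Algorithm}\end{center}
\begin{itemize}
\item Run Pruning.
\item Order the classes so that $C\preceq C'$ whenever there is an arc from a node of $C$ to a node of $C'$.
\item Output $\sigma_\prec$.
\end{itemize}

The next lemma is where the hidden equality predicate appears.

\begin{lemma}\label{lem:arms}
Let $\beta$ be a live branch of a V Label Cover hyperedge $e=(u_1,\dots,u_k)$, and let $j$ be the junction of its block. Then the $k-1$ nodes $(u_\ell,\beta_\ell)$ with $\ell\neq j$ lie in a single class $C_\beta$. Moreover, for every $i\in[k]$, the class $C$ of $(u_i,\beta_i)$ satisfies $C_\beta\preceq C$.
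\end{lemma}

\begin{proof}
Fix $\ell\neq j$. The other branch in the block of $\beta$ differs from $\beta$ in position $\ell$, and so does every branch in another block. Therefore $\supp_e(\ell,\beta_\ell)=\{\beta\}$. This set is contained in $\supp_e(i,\beta_i)$ for every $i\in[k]$, so~\eqref{eq:arc} gives the arcs
\[
(u_\ell,\beta_\ell)\longrightarrow(u_i,\beta_i)\qquad\text{for all }\ell\neq j\text{ and all }i\in[k].
\]
The arcs with $i\neq j$ run in both directions, which proves the first claim. The second follows from the choice of the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a hyperedge $e=(u_1,\dots,u_k)$. Let $C$ be the earliest class in $\calC_e([k])$, and choose a node $(u_i,a)\in C$. By Lemma~\ref{lem:prune}(b), there is a live branch $\beta$ of $e$ with $\beta_i=a$. Let $j$ be the junction of its block.

Lemma~\ref{lem:arms} gives $C_\beta\preceq C$. But $C_\beta$ also belongs to $\calC_e([k])$, so $C_\beta=C$. Thus $C$ contains $(u_\ell,\beta_\ell)$ for every $\ell\neq j$. By Lemma~\ref{lem:first}, we have $\sigma_\prec(u_\ell)=\beta_\ell$ in all of these $k-1$ positions.
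\end{proof}

\subsection{Other shapes}

For a general shape, the earliest class in a topological order may contain a label of only one vertex of the hyperedge. However, if there are many positions and few branches, then a constant fraction of the classes are shared. In this situation a random order works, as in min-wise hashing~\cite{Bro97}.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Run Pruning. Let $I$ consist of the first $2^{r-1}+1$ positions, and note that $|I|\leq 2^r$. Fix a hyperedge $e=(u_1,\dots,u_k)$. Call a class \emph{good for $e$} if it contains both $(u_i,\beta_i)$ and $(u_j,\beta_j)$ for some live branch $\beta$ of $e$ and some distinct $i,j\in I$. By Lemma~\ref{lem:first}, if the earliest class in $\calC_e(I)$ is good, then $\sigma_\prec$ weakly satisfies $e$.

Let $m$ be the number of blocks of $e$ which contain a live branch. By Lemma~\ref{lem:prune}, $m\geq1$, and every support is a nonempty subset of one of these blocks. Nodes with equal supports lie in the same class, so
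\[
|\calC_e(I)|\leq 2^r m.
\]

Now take one of these $m$ blocks and a live branch $\beta$ in it. The supports $\supp_e(i,\beta_i)$ for $i\in I$ are subsets of the block which contain $\beta$. There are at most $2^{r-1}<|I|$ such subsets, so two of the supports are equal. This yields a good class, which we assign to the block. In each position, a class contains at most one label, and that label belongs to only one block. Hence no class is assigned to more than $|I|$ blocks, and there are at least $m/2^r$ good classes.

Under a uniformly random order, the earliest class in $\calC_e(I)$ is therefore good with probability at least $4^{-r}$. So the expected fraction of hyperedges whose earliest class is good is at least $4^{-r}$.

To derandomize, we build the order from the front by the method of conditional expectations. Given a prefix of the order, the conditional probability for $e$ is easy to compute. If the prefix meets $\calC_e(I)$, it is $0$ or $1$. Otherwise it is the fraction of $\calC_e(I)$ which is good.
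\end{proof}

\section{Hardness}\label{sec:hard}

Both reductions in this section start from a $2$-to-$1$ Label Cover instance $G$ given by Theorem~\ref{thm:twotoone}, with sides $A$ and $B$ and label sets $[2n]$ and $[n]$.

\subsection{Strong satisfaction}

A $2$-to-$1$ constraint is already a union of V's, with every junction at the $B$-vertex. To fit the definition of V Label Cover, we copy the $A$-vertex and add extra labels which supply the other junctions.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $\delta<\eps$ and $L=2n$. The new instance has a vertex $y$ for each $y\in B$, and $k-1$ vertices $x^{(1)},\dots,x^{(k-1)}$ for each $x\in A$. The label set has size $(2k-1)\cdot 2n$. We identify it with $[n]\times[4k-2]$ at each vertex $y$, and with $[2n]\times[2k-1]$ at each vertex $x^{(i)}$.

For each edge $f=(x,y)$ of $G$ we create the hyperedge $(y,x^{(1)},\dots,x^{(k-1)})$. Fix $b\in[n]$ and write $\pi_f^{-1}(b)=\{a,a'\}$. Say that a label \emph{lies over $b$} if it is a label of $y$ with first coordinate $b$, or a label of some $x^{(i)}$ with first coordinate $a$ or $a'$. In each position, exactly $2(2k-1)$ labels lie over $b$. On these labels we place a copy of the V constraint with parameter $L=2$. By renaming labels within each position, we may arrange that one of its blocks is
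\begin{equation}\label{eq:block}
\bigl\{\,\bigl((b,1),(a,1),\dots,(a,1)\bigr),\ \bigl((b,1),(a',1),\dots,(a',1)\bigr)\,\bigr\}.
\end{equation}
The union of these copies over all $b\in[n]$ is a V constraint with parameter $2n$.

\paragraph{Completeness}
Let $\tau$ satisfy every edge of $G$. Give $y$ the label $(\tau(y),1)$, and give each $x^{(i)}$ the label $(\tau(x),1)$. Every hyperedge then receives one of the two branches in~\eqref{eq:block}, with $b=\tau(y)$.

\paragraph{Soundness}
Given a labeling $\sigma$ of the new instance, let $\tau(y)$ and $\tau(x)$ be the first coordinates of $\sigma(y)$ and $\sigma(x^{(1)})$. All entries of a branch lie over the same $b$. So if $\sigma$ strongly satisfies the hyperedge made from $f$, then $\tau$ satisfies $f$. When $G$ has optimum at most $\delta$, this happens for less than an $\eps$ fraction of the hyperedges.
\end{proof}

\subsection{Weak satisfaction with more branches}

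Here we eliminate the middle vertex in a way which leaves no hidden equality. Replacing a $B$-vertex by two independent neighbors is the familiar passage from $2$-to-$1$ to $2$-to-$2$ constraints~\cite{DMR09}. We do this in $\lceil\log_2k\rceil$ coordinates at once.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $h=\lceil\log_2k\rceil$, and fix a set $T\subseteq\{0,1\}^h$ of size $k$ to index the positions. Choose $\delta<\eps^{2^h+1}/k^2$.

We may assume that the $A$-endpoint of a random edge of $G$ is uniformly distributed. To arrange this, replace each $x\in A$ by $\deg(x)$ copies, and divide the weight of each edge at $x$ equally among the copies. The optimum does not change, since a labeling of the copies amounts to a randomized labeling of $x$.

The new instance has vertex set $A^h$ and label set $[2n]^h$. Its weighted hyperedges are generated as follows.
\begin{itemize}
\item For each $j\in[h]$ independently, let $y_j$ be the $B$-endpoint of a random edge. Conditioned on $y_j$, draw two independent random edges $f_j^0=(x_j^0,y_j)$ and $f_j^1=(x_j^1,y_j)$.
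\item For $s\in\{0,1\}^h$, write $x^s=(x_1^{s_1},\dots,x_h^{s_h})$. The hyperedge is $(x^s)_{s\in T}$.
\item There is one block for each $b\in[n]^h$. Its branches are the tuples $\bigl((a_1^{s_1},\dots,a_h^{s_h})\bigr)_{s\in T}$, where each $a_j^c$ ranges over the two preimages of $b_j$ under $\pi_{f_j^c}$.
\end{itemize}
A block has at most $4^h<4k^2$ branches. Any one entry of a branch determines $b$, so branches from different blocks differ in every position. Since $h$ is a constant, the instance has polynomial size.

\paragraph{Completeness}
If $\tau$ satisfies every edge of $G$, give the vertex $(x_1,\dots,x_h)$ the label $(\tau(x_1),\dots,\tau(x_h))$. Each hyperedge then receives a branch from the block $b=(\tau(y_1),\dots,\tau(y_h))$.

\paragraph{Soundness}
Suppose that $G$ has optimum at most $\delta$, and let $\sigma$ be any labeling of $A^h$. Fix distinct $s,s'\in T$ and a coordinate $j$ in which they differ, say $s_j=0$ and $s'_j=1$. Condition on all choices made in the other coordinates. The $j$th entry of $\sigma(x^s)$ is now a function $\tau_0$ of $x_j^0$ alone, and the $j$th entry of $\sigma(x^{s'})$ is a function $\tau_1$ of $x_j^1$ alone.

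Let $p^c_y(b)$ be the probability that $\pi_f(\tau_c(x))=b$ for a random edge $f=(x,y)$ at $y$. The probability that $\sigma(x^s)$ and $\sigma(x^{s'})$ belong to the same block is at most
\[
\E_y\Bigl[\sum_{b\in[n]}p^0_y(b)\,p^1_y(b)\Bigr]\leq\E_y\Bigl[\max_{b\in[n]} p^0_y(b)\Bigr]\leq\delta.
\]
The last step holds because the middle expression is the fraction of edges of $G$ satisfied by the best extension of $\tau_0$ to $B$. By a union bound over the pairs $s,s'$, the weakly satisfied hyperedges have total weight at most $k^2\delta$.

Now let $F:A^h\to\{0,1\}$ be the indicator of a set $U'$ of density at least $\eps$. For $0\leq j\leq h$, define
\[
Q_j=\E\Bigl[\prod_{s\in\{0,1\}^j}F(x_1^{s_1},\dots,x_j^{s_j},x_{j+1}^0,\dots,x_h^0)\Bigr].
\]
Then $Q_0\geq\eps$. For $j\geq 1$, condition on $y_j$ and on all choices in the coordinates other than $j$. The product of the factors with $s_j=0$ and the product of those with $s_j=1$ are then independent and identically distributed. If $Z$ denotes their common conditional mean, we get
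\[
Q_j=\E[Z^2]\geq\E[Z]^2=Q_{j-1}^2.
\]
The hyperedges inside $U'$ therefore have total weight at least $Q_h\geq\eps^{2^h}$. The fraction of them which $\sigma$ weakly satisfies is at most $k^2\delta/\eps^{2^h}<\eps$, as required.
\end{proof}

\end{document}
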